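\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{counter}[theorem]{Counterexample}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reason}[1]{\quad\{\text{ #1 }\}}

\title{It Takes Two:\\ No-Go Theorems for Operad Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
May's pairings of operads are the distributive laws behind $E_\infty$ ring spaces. The standard example is the action of the linear isometries operad on the Steiner operad. The existence of a pairing is not a homotopy invariant, and it has been an open question whether the Steiner operad acts on itself.

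We prove that it does not. We go on to decide the existence of a pairing for every ordered pair drawn from the Barratt--Eccles and linear isometries operads and the Steiner, little cubes and little discs operads of all dimensions, finite or infinite. The standard pair is the only one that admits a pairing.

Our starting point is the method by which Zwart and Marsden ruled out distributive laws between monads on sets: substituting units forces an interchange equation. We show that this equation is incompatible with a rigidity property of one-parameter semigroups of operad endomorphisms.
\end{abstract}

\section{Introduction}

In May's multiplicative infinite loop space theory, the addition of a ring space is governed by an operad $\cQ$ and its multiplication by an operad $\cP$. Distributivity is expressed by a \emph{pairing}, or action, of $\cP$ on $\cQ$ \cite{May77,May09b}. A pairing induces a distributive law, in the sense of Beck \cite{Beck}, between the associated monads.

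All $E_\infty$ operads are weakly equivalent, so one might expect any two of them to be usable here. In practice pairings are hard to find. The action of the Barratt--Eccles operad on itself proposed in \cite{May77} had to be withdrawn \cite{May82}. The obvious formula for an action of linear isometries does not work for little cubes or for little discs, and Steiner \cite{Steiner} designed a new operad $\cK$ for which it does. The resulting pair $(\cL,\cK)$ is known as the \emph{canonical operad pair} \cite{May09a}.

These failures concern particular formulas, and leave room for less obvious pairings. Chan, Cho, Mehrle, Ocal, Osorno, Szczesny and Verdugo \cite{CCM} recently constructed new pairings from monoids. They also proved an obstruction in the equivariant setting: paired $N_\infty$ operads have transfer systems that are compatible in the sense of Blumberg and Hill \cite{BH}. This obstruction is homotopy invariant, so it cannot tell one $E_\infty$ operad from another. In their introduction they record as open the question:
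\begin{quote}
\emph{Does the Steiner operad admit a pairing with itself?}
\end{quote}
We show that the answer is no, and that $(\cL,\cK)$ is the only pair of classical operads with a pairing.

The key idea comes from the no-go theorems of Zwart and Marsden \cite{ZM18,ZM22} for monads on sets. They substitute units into an unknown distributive law until its form is determined. They then expand a product of two sums in two different orders, which forces the \emph{abides} equation $(a+b)+(c+d)=(a+c)+(b+d)$. The same two moves work for operads. The difference is that the two sums are now first transformed by endomorphisms of $\cQ$, and the equation relates the transformed operations. That is no contradiction in itself, since the canonical pair satisfies it. Our main work is to show that the endomorphisms in question cannot be reached from the identity along a one-parameter semigroup.

\subsection{Contributions}
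\begin{itemize}
\item Section~\ref{sec:units} derives the abides equation for an arbitrary pairing, together with three elementary no-go theorems.
\item Section~\ref{sec:steiner} gives a condition on $\cP$ under which it cannot act on the Steiner operad (Theorem~\ref{thm:steiner}). The Steiner operad satisfies this condition, which answers the question above.
\item Section~\ref{sec:beyond} shows that a weaker condition prevents actions on the little cubes operads (Theorem~\ref{thm:cubes}) and on the linear isometries operad (Theorem~\ref{thm:isom}).
\item Section~\ref{sec:case} combines these results into a complete classification for the classical operads (Theorem~\ref{thm:table}).
\end{itemize}

\section{Preliminaries}\label{sec:prelims}

Spaces are compactly generated and weak Hausdorff. We write $U=\R^\infty$ for the inner product space with orthonormal basis $e_1,e_2,\dots$, topologized as the colimit of the subspaces $\R^k$. The letters $V$ and $W$ denote finite-dimensional subspaces of $U$. We frequently use the following standard fact.
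\begin{enumerate}[label=(F)]
\item\label{fact} A compact subset of a sequential colimit of closed embeddings lies in some stage of the colimit. In particular, this holds for every convergent sequence.
\end{enumerate}

\subsection{Operads}

Operads are symmetric, topological and reduced, so $\cQ(0)=\{*\}$. Composition is written $\gamma$, and makes $\cQ(1)$ a monoid with unit $\id$. Endomorphisms of operads are continuous.

\begin{definition}[Faces]
The $i$th \textbf{face} of $q\in\cQ(n)$ is the unary operation
\[ \partial_i q=\gamma(q;*,\dots,*,\id,*,\dots,*), \]
with $\id$ in position $i$. A \textbf{binary face} is a face of an element of $\cQ(2)$.
\end{definition}

Endomorphisms commute with taking faces. In each of the next three examples, an $n$-ary operation is a tuple of $n$ unary operations, which are its faces.

\begin{example}[Steiner Operads \cite{Steiner,May09a}]
Let $R_V$ be the space of embeddings $f:V\to V$ with $|f(x)-f(y)|\le|x-y|$, in the compact-open topology. A \emph{Steiner path} is a continuous map $h:[0,1]\to R_V$ with $h(1)=\id$. The space $\cK_V(n)$ consists of the tuples $(h_1,\dots,h_n)$ of Steiner paths for which the maps $h_i(0)$ have pairwise disjoint images. Paths are composed pointwise.

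We extend elements of $R_V$ by the identity on $V^\perp$, and so regard them as maps $U\to U$. Put $\cK_d=\cK_{\R^d}$. \emph{The} Steiner operad is $\cK=\cK_\infty=\operatorname{colim}_V\cK_V$. Fact~\ref{fact} applies to this colimit. For finite $d$, the space $\cK_d(n)$ has the homotopy type of the configuration space of $n$ points in $\R^d$.
\end{example}

\begin{example}[Little Cubes and Little Discs \cite{BV,May72}]
Let $M$ be the monoid of increasing affine maps of $(0,1)$ into itself. Then $\cC_d(1)=M^d$, and $\cC_d(n)$ consists of the tuples of such self-maps of the open cube with pairwise disjoint images. The operad $\cD_d$ is defined likewise from self-maps $x\mapsto rx+c$ of the open unit disc, with $r>0$. The operads $\cC_\infty$ and $\cD_\infty$ are the colimits over $d$. We append identity coordinates to a cube, and keep $r$ and $c$ for a disc.
\end{example}

\begin{example}[Linear Isometries \cite{May77}]
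The monoid $\cL(1)$ consists of the linear isometries $U\to U$, which need not be surjective. It has May's topology, the compactly generated topology induced by the embedding $a\mapsto(ae_1,ae_2,\dots)$ into $U^{\mathbb N}$. The space $\cL(n)$ consists of the tuples of isometries with pairwise orthogonal images.

If $\Omega\subseteq\cL(1)$ is compact, then $\Omega V$ spans a finite-dimensional space, by~\ref{fact}. Every $a\in\cL(1)$ is the limit of a sequence $g_m\in\bigcup_n SO(n)$, obtained by choosing $g_m$ to agree with $a$ on $\R^m$.
\end{example}

\begin{example}[Barratt--Eccles \cite{BE}]
The operad $\cE$ has $\cE(n)=E\Sigma_n$, the realization of the simplicial set $\Sigma_n^{\bullet+1}$. In particular, $\cE(1)$ is a point.
\end{example}

We call $\cE$, $\cL$ and $\cK_d,\cC_d,\cD_d$, for $1\le d\le\infty$, the \textbf{classical operads}. Each has a contractible space of unary operations, a non-empty space of binary operations, and free actions of the symmetric groups.

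\subsection{Pairings}

\begin{definition}[Pairing \cite{May77,May09b}]
A \textbf{pairing} of $\cP$ on $\cQ$ consists of continuous maps
\[ \lambda:\cP(k)\times\cQ(n_1)\times\dots\times\cQ(n_k)\to\cQ(n_1\cdots n_k)\qquad(k\ge0,\ n_r\ge0). \]
The inputs of $\lambda(p;q_1,\dots,q_k)$ are labelled by tuples $(i_1,\dots,i_k)$, where $i_r$ is an input of $q_r$. With $\vec q_r=(q_{r,1},q_{r,2},\dots)$ denoting lists of operations, the axioms are:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\lambda(\id;q)=q$ and $\lambda(p;\id,\dots,\id)=\id$. For $k=0$ this says $\lambda(*)=\id$.
\item\label{A2} $\lambda(\gamma(p;p_1,\dots,p_k);\vec q_1,\dots,\vec q_k)=\lambda(p;\lambda(p_1;\vec q_1),\dots,\lambda(p_k;\vec q_k))$.
\item\label{A3} After matching inputs by the distributivity of products of finite sets over disjoint unions,
\[ \lambda(p;\gamma(q_1;\vec q_1),\dots,\gamma(q_k;\vec q_k))=\gamma\big(\lambda(p;q_1,\dots,q_k);(\lambda(p;q_{1,i_1},\dots,q_{k,i_k}))_{(i_1,\dots,i_k)}\big). \]
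\item\label{A4} $\lambda$ is equivariant for permutations of the inputs of $p$ and of each $q_r$.
\end{enumerate}
We also say that $\cP$ \textbf{acts on} $\cQ$.
\end{definition}

\begin{example}[The Canonical Pair \cite{Steiner,May09a}]\label{ex:canonical}
The operad $\cL$ acts on $\cK$. An isometry $U^k\to U$ carries a product of $k$ Steiner paths to a Steiner path on a finite-dimensional subspace of its image.
\end{example}

\section{Substituting Units}\label{sec:units}

We now carry the argument of \cite{ZM18} over to operads. Its ingredients have a long history, going back to Eckmann and Hilton \cite{EH}. The equation below is the interchange relation of Boardman and Vogt \cite{BV}, whose interaction with constants is studied in \cite{FV}. A pairing of monoids is used in \cite{CCM} to construct pairings of operads; here we go in the opposite direction.

\subsection{The Abides Equation}

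Operations $q\in\cQ(m)$ and $q'\in\cQ(n)$ \textbf{abide} if
\begin{equation}\label{eq:abides}
\gamma(q;q',\dots,q')=\gamma(q';q,\dots,q),
\end{equation}
where input $(i,j)$ on the left is matched with input $(j,i)$ on the right. Unary operations abide exactly when they commute.

\begin{theorem}[Forced Abides]\label{thm:abides}
Given a pairing of $\cP$ on $\cQ$, put $u\cdot q=\lambda(u;q)$ for $u\in\cP(1)$. This is a continuous action of the monoid $\cP(1)$ on $\cQ$ by operad endomorphisms. If $u$ and $v$ are the two faces of some $p\in\cP(2)$, then $u\cdot q$ and $v\cdot q'$ abide for all operations $q,q'$ of $\cQ$.
\end{theorem}

\begin{proof}
The first claim is the case $k=1$ of the axioms. For the second, we substitute the constant of $\cP$:
\begin{align*}
u\cdot q&=\lambda(\gamma(p;\id,*);q)\\
&=\lambda(p;\lambda(\id;q),\lambda(*))&&\reason{\ref{A2}}\\
&=\lambda(p;q,\id).&&\reason{\ref{A1}}
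\end{align*}
In the same way, $v\cdot q'=\lambda(p;\id,q')$. Next we expand a product:
\begin{align*}
\lambda(p;q,q')&=\lambda(p;\gamma(q;\id,\dots,\id),\gamma(\id;q'))\\
&=\gamma(\lambda(p;q,\id);\lambda(p;\id,q'),\dots,\lambda(p;\id,q'))&&\reason{\ref{A3}}\\
&=\gamma(u\cdot q;v\cdot q',\dots,v\cdot q').
\end{align*}
Starting instead from $q=\gamma(\id;q)$ and $q'=\gamma(q';\id,\dots,\id)$ gives the expansion $\gamma(v\cdot q';u\cdot q,\dots,u\cdot q)$, with inputs transposed. The two expansions are equal.
\end{proof}

Most of our proofs use only the following consequence.

\begin{definition}[Leaving Room]
An endomorphism $\alpha$ of $\cQ$ \textbf{leaves room} if there is a $b\in\cQ(2)$ both of whose faces commute with $\alpha(x)$ for every $x\in\cQ(1)$.
\end{definition}

\begin{corollary}\label{cor:room}
If $\cP$ acts on $\cQ$ and $\cQ(2)\ne\emptyset$, then every binary face $u$ of $\cP$ acts by an endomorphism that leaves room.
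\end{corollary}

\begin{proof}
Let $v$ be the other face, and take $b=v\cdot q$ for any $q\in\cQ(2)$. Its faces $v\cdot\partial_iq$ commute with each $u\cdot x$, by Theorem~\ref{thm:abides}.
\end{proof}

\subsection{Three Elementary No-Go Theorems}

Take $q,q'\in\cQ(n)$ in Theorem~\ref{thm:abides}, and substitute $*$ for every input $(i,j)$ with $i\ne j$. This gives
\begin{equation}\label{eq:diag}
\gamma(u\cdot q;\,v\cdot\partial_1q',\dots,v\cdot\partial_nq')=\gamma(v\cdot q';\,u\cdot\partial_1q,\dots,u\cdot\partial_nq).
\end{equation}

\begin{theorem}[No-Go Theorem: Too Few Unary Operations]\label{thm:unary}
Suppose that $\cP(2)$ and $\cQ(2)$ are non-empty, and that the symmetric groups act freely on $\cQ$. If $\cP(1)$ or $\cQ(1)$ is a point, then $\cP$ does not act on $\cQ$.
\end{theorem}

\begin{proof}
Suppose there is a pairing, and let $q\in\cQ(2)$. If $\cP(1)$ is a point, then $q$ abides with itself, so $\gamma(q;q,q)$ is fixed by a transposition. If $\cQ(1)$ is a point, then \eqref{eq:diag} says that $u\cdot q=v\cdot q'$ for all $q,q'\in\cQ(2)$. So the equivariant map $q\mapsto u\cdot q$ is constant, and its value is fixed by $\Sigma_2$. Both cases contradict freeness.
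\end{proof}

\begin{theorem}[No-Go Theorem: Finite Dimensions]\label{thm:finite}
Suppose that $\cP(1)$ is path connected, $\cP(2)\neq\emptyset$, and $\cQ(1)$ is contractible. If $\cP$ acts on $\cQ$, then each $\cQ(n)$ is empty or contractible. In particular, $\cP$ does not act on $\cK_d$ for finite $d$.
\end{theorem}

\begin{proof}
Fix $q'$ in \eqref{eq:diag}, and view both sides as functions of $q$. The left side is homotopic to the identity of $\cQ(n)$, since $u$ and each $v\cdot\partial_iq'$ can be joined to $\id$ by paths. The right side factors through the contractible space $\cQ(1)^n$. Finally, $\cK_d(2)\simeq S^{d-1}$ is not contractible.
\end{proof}

Two commuting self-maps of a non-empty set have intersecting images. So the two faces of a binary operation of little cubes or discs never commute.

\begin{theorem}[No-Go Theorem: Little Discs]\label{thm:discs}
No operad with a binary operation acts on $\cD_d$, for $1\le d\le\infty$.
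\end{theorem}

\begin{proof}
We show that no endomorphism $\alpha$ leaves room. For $q\in\cD_d(2)$, the binary face $\alpha(\partial_1q)$ has $r<1$, so as an affine map it has a unique fixed point. Any two maps $x\mapsto rx+c$ that commute with it fix this point, and therefore commute with each other. They cannot be the faces of a binary operation.
\end{proof}

\subsection{Flows}

The remaining cases depend on how the binary faces of $\cP$ are connected to the identity.

\begin{definition}[Flow]
A \textbf{flow in} $\cP$ is a continuous monoid homomorphism $s\mapsto u_s$ from $([0,\infty),+)$ to $\cP(1)$. Each $u_s$ is said to \textbf{lie on a flow}. A \textbf{flow on} $\cQ$ is a continuous action $(\alpha_s)_{s\ge0}$ of $[0,\infty)$ on $\cQ$ by operad endomorphisms.
\end{definition}

If $\cP$ acts on $\cQ$, every flow in $\cP$ gives a flow on $\cQ$. We will use two properties of $\cP$, of which the first implies the second:
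\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Some binary face lies on a flow.
\item\label{P2} Some binary face is in the closure of the set of elements that lie on flows.
\end{enumerate}

\begin{example}\label{ex:flows}
\begin{enumerate}[label={[\arabic*]}]
\item \emph{Steiner operads satisfy \ref{P1}.} Define increasing maps of $\R$ by
\[ f_s(x)=\frac{x}{1+s\max(x,0)}. \]
They do not increase distances, and $f_sf_{s'}=f_{s+s'}$. So $u_s(t)=f_{s(1-t)}$ defines a flow in $\cK_1$. The image of $u_1(0)$ is $(-\infty,1)$. The map $x\mapsto2-f_1(-x)$ has image $(1,\infty)$, and the straight line from it to the identity is a Steiner path. Hence $u_1$ is a binary face in $\cK_1$, and so in every $\cK_d$.
\item \emph{Little cubes and discs satisfy \ref{P1}.} For cubes, multiply the first coordinate by $e^{-s}$. For discs, take $u_s(x)=e^{-s}x+(1-e^{-s})e_1$. In both cases $u_{\log2}$ is a binary face.
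\item \emph{Linear isometries satisfy \ref{P2}.} Every element of $SO(n)$ lies on a one-parameter subgroup, and $\bigcup_nSO(n)$ is dense in $\cL(1)$.
\end{enumerate}
\end{example}

\section{The Steiner Operad Does Not Act on Itself}\label{sec:steiner}

We will show that no endomorphism in a flow on $\cK$ leaves room. There are three stages:
\begin{enumerate}
\item Every endomorphism acts linearly on paths of translations.
\item For a flow, this action descends to linear maps of $U$ when paths are evaluated at time $0$.
\item These linear maps are surjective.
\end{enumerate}

\subsection{Translation Paths}

Let $\Phi$ be the space of continuous functions $\varphi:[0,1]\to\R$ with $\varphi(1)=0$, under the supremum norm. The functions that vanish near $1$ form a dense subspace $\Phi_c$.

Let $A$ be the vector space of continuous paths $a:[0,1]\to U$ with $a(1)=0$. We identify $a$ with the Steiner path whose value at $t$ is translation by $a(t)$. This makes $A$ a closed subgroup of the monoid $\cK(1)$. By~\ref{fact}, it is spanned by the paths $\varphi v$ with $\varphi\in\Phi$ and $v\in U$.

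An invertible element of $\cK(1)$ is a path of affine isometries, because neither it nor its inverse increases distances.

\begin{lemma}\label{lem:transl}
Every endomorphism $\alpha$ of $\cK$ restricts to a linear map $A\to A$. The linear map $\ell:A\to U$ given by $\ell(a)=\alpha(a)(0)$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item If $\ell(a)=0$, then $a(0)=0$.
\item There is a bilinear form $B$ on $\Phi$ with $\langle\ell(\varphi v),\ell(\psi w)\rangle=B(\varphi,\psi)\langle v,w\rangle$ for all $\varphi,\psi\in\Phi$ and $v,w\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\in\Phi_c$, and let $\Pi\subset U$ be a plane. Choose $\chi\in\Phi$ equal to $1$ on the support of $\varphi$. For $\theta\in\R$, let $\rho_\theta$ be the Steiner path that rotates $\Pi$ through the angle $\theta\chi(t)$ at time $t$. Then $(w,\theta)\mapsto(\varphi w)\rho_\theta$ is a continuous homomorphism from the Lie group $\Pi\rtimes\R$ to $\cK(1)$, where $\R$ acts on $\Pi$ by rotations.

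This group is generated as a monoid by a compact set. By~\ref{fact}, its image under $\alpha$ lies in some $\cK_W(1)$. Fix $t$, evaluate at time $t$, and take linear parts. We obtain a continuous homomorphism $\sigma:\Pi\rtimes\R\to O(W)$.

Let $X$ be the image under $d\sigma$ of the generator of $\R$, and let $J$ be the quarter turn of $\Pi$. For $w\in\Pi$ we have $[X,d\sigma(w)]=d\sigma(Jw)$. Using an invariant inner product on the Lie algebra of $O(W)$,
\[ \|d\sigma(Jw)\|^2=\langle[X,d\sigma(w)],d\sigma(Jw)\rangle=\langle X,[d\sigma(w),d\sigma(Jw)]\rangle=0, \]
since $\Pi$ is abelian. So $\sigma$ is trivial on $\Pi$. As $t$ and $\Pi$ were arbitrary, $\alpha(\varphi w)\in A$ for all $w\in U$. By density the same holds for all $\varphi\in\Phi$, and so $\alpha(A)\subseteq A$. The restriction of $\alpha$ to $A$ is additive and continuous on lines, hence linear.

(a) Suppose that $v=a(0)\ne0$. Choose an increasing, distance-reducing embedding of the line $\R v$ onto an open segment of length $|v|$. Let $y$ be the straight-line path from this embedding to the identity. Then $(y,ay)\in\cK(2)$, and hence $(\alpha(y),\alpha(a)\alpha(y))\in\cK(2)$. If $\ell(a)=0$, these last two paths agree at time $0$, which is impossible.

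(b) Let $\varphi,\psi\in\Phi_c$ and $g\in SO(n)$. Choose a Steiner path $\rho$ in $SO(n)$ that is constantly $g$ on the supports of $\varphi$ and $\psi$. Then $\rho(\varphi v)\rho^{-1}=\varphi\,gv$. If $\tau$ is the linear part of the isometry $\alpha(\rho)(0)$, it follows that
\[ \ell(\varphi\,gv)=\tau\ell(\varphi v)\qquad\text{and likewise}\qquad\ell(\psi\,gw)=\tau\ell(\psi w). \]
So the bilinear form $(v,w)\mapsto\langle\ell(\varphi v),\ell(\psi w)\rangle$ is invariant under every $SO(n)$, and must be a multiple of the inner product. That is,
\[ \langle\ell(\varphi v),\ell(\psi w)\rangle=\langle\ell(\varphi e_1),\ell(\psi e_1)\rangle\,\langle v,w\rangle. \]
This equation extends from $\Phi_c$ to $\Phi$ by continuity.
\end{proof}

\subsection{Flows on the Steiner Operad}

For a general endomorphism, $\ell(a)$ may depend on values of $a$ at positive times. The second stage excludes this for flows. We write $\ell_s$ and $B_s$ for the data that Lemma~\ref{lem:transl} attaches to $\alpha_s$.

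\begin{lemma}\label{lem:descend}
Let $(\alpha_s)$ be a flow on $\cK$. There are injective linear maps $F_s:U\to U$ such that
\begin{equation}\label{eq:descend}
\ell_s(a)=F_s(a(0))\qquad\text{for all }a\in A.
\end{equation}
They satisfy $F_0=\id$ and $F_{s+s'}=F_sF_{s'}$, and $s\mapsto F_s(w)$ is continuous for each $w\in U$.
\end{lemma}

\begin{proof}
Let $\psi(t)=1-t$, and define $F_s(w)=\ell_s(\psi w)$. This is continuous in $s$, and $F_0=\id$. It is injective in $w$ by Lemma~\ref{lem:transl}(a).

First we claim that there are $W$ and $\delta>0$ with
\begin{equation}\label{eq:bounded}
\ell_s(\varphi e_1)\in W\qquad\text{for all }s\le\delta\text{ and all }\varphi\in\Phi.
\end{equation}
Otherwise there are $s_n\to0$ and $\varphi_n\in\Phi$ with $\ell_{s_n}(\varphi_ne_1)\notin\R^n$. By linearity we may rescale so that $\varphi_n\to0$. Then $\alpha_{s_n}(\varphi_ne_1)\to\id$, so by~\ref{fact} this sequence lies in a single $\cK_k(1)$. Its translation vectors then lie in $\R^k$, a contradiction.

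The composite of $F_s|_W$ with the orthogonal projection onto $W$ tends to the identity as $s\to0$. After shrinking $\delta$, it is invertible for all $s\le\delta$. For such $s$, no non-zero vector of $W$ is orthogonal to $F_s(W)$.

Fix $s\le\delta$, and let $N=\{\varphi\in\Phi\mid B_s(\varphi,\psi)=0\}$. For $\varphi\in N$, the vector $\ell_s(\varphi e_1)$ lies in $W$ by \eqref{eq:bounded}, and it is orthogonal to $F_s(W)$ by Lemma~\ref{lem:transl}(b). So it is zero. This has two consequences:
\begin{itemize}
\item $\varphi(0)=0$, by Lemma~\ref{lem:transl}(a).
\item $B_s(\varphi,\varphi)=0$, and hence $\ell_s(\varphi v)=0$ for every $v\in U$.
\end{itemize}
The subspace $N$ has codimension at most one, so the first point shows that it is exactly the hyperplane of functions vanishing at $0$. For arbitrary $\varphi\in\Phi$, we apply the second point to $\varphi-\varphi(0)\psi$ and get $\ell_s(\varphi v)=\varphi(0)F_s(v)$. This proves \eqref{eq:descend} for $s\le\delta$.

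Finally, suppose that \eqref{eq:descend} holds for $s$ and for $s'$. Since $\alpha_{s'}(a)\in A$,
\[ \ell_{s+s'}(a)=\ell_s(\alpha_{s'}(a))=F_s(\ell_{s'}(a))=F_sF_{s'}(a(0)). \]
So $F_{s+s'}=F_sF_{s'}$, and \eqref{eq:descend} holds for $s+s'$. It therefore holds for all $s\geq0$.
\end{proof}

The third stage is a standard local finiteness argument.

\begin{lemma}\label{lem:surj}
Let $(F_s)_{s\ge0}$ be injective linear maps of $U$ with $F_0=\id$ and $F_{s+s'}=F_sF_{s'}$, such that $s\mapsto F_s(w)$ is continuous for each $w$. Then every $F_s$ is surjective.
\end{lemma}

\begin{proof}
Fix $w$, and let $V_\varepsilon$ be the span of $\{F_s(w)\mid s\le\varepsilon\}$. It is finite-dimensional by~\ref{fact}, and it shrinks as $\varepsilon$ decreases. So there are $V$ and $\varepsilon_0>0$ with $V_\varepsilon=V$ for $0<\varepsilon\le2\varepsilon_0$. For $s\le\varepsilon_0$,
\[ F_s(V)=F_s(V_{\varepsilon_0})\subseteq V_{2\varepsilon_0}=V. \]
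By the semigroup law, $F_s(V)\subseteq V$ for all $s$. By injectivity, $F_s(V)=V$, and this contains $w$.
\end{proof}

\begin{theorem}[No-Go Theorem: Steiner]\label{thm:steiner}
An operad satisfying \ref{P1} does not act on $\cK$.
\end{theorem}

\begin{proof}
Suppose that it does. By Corollary~\ref{cor:room} and \ref{P1}, there is a flow on $\cK$ in which some $\alpha_s$ leaves room. So there is a pair $(b_1,b_2)\in\cK(2)$ whose members commute with $\alpha_s(a)$ for every $a\in A$.

By Lemmas~\ref{lem:descend} and~\ref{lem:surj}, every vector of $U$ has the form $\ell_s(a)$. Evaluating at time $0$, we see that $b_1(0)$ and $b_2(0)$ commute with every translation of $U$. They are therefore translations themselves, and their images are not disjoint. This is a contradiction.
\end{proof}

Together with Example~\ref{ex:flows}, this answers the question of \cite{CCM}.

\begin{corollary}\label{cor:main}
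There is no pairing of the Steiner operad on itself.
\end{corollary}

\begin{example}[Equivariant Steiner Operads]
Let $G$ be a finite group. Forgetting the $G$-action turns the Steiner operad of any $G$-universe into $\cK$. So no equivariant Steiner operad acts on itself. This includes the case of a complete universe, where the transfer system is compatible with itself and the obstruction of \cite{CCM} vanishes.
\end{example}

\begin{counter}[Linear Isometries]
Property \ref{P1} cannot be weakened to \ref{P2} in Theorem~\ref{thm:steiner}, since $\cL$ satisfies \ref{P2} and acts on $\cK$. Lemma~\ref{lem:surj} explains how $\cL$ escapes. An isometry on a flow is surjective, and so is never a binary face.
\end{counter}

\section{No-Go Theorems beyond Steiner}\label{sec:beyond}

For little cubes and linear isometries, flows preserve a closed condition that is incompatible with leaving room. The weaker property \ref{P2} is therefore enough.

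\subsection{Little Cubes}

\begin{theorem}[No-Go Theorem: Little Cubes]\label{thm:cubes}
An operad satisfying \ref{P2} does not act on $\cC_d$, for $1\le d\le\infty$.
\end{theorem}

\begin{proof}
Let $M_i\subseteq\cC_d(1)$ be the copy of $M$ in coordinate $i$. We use two facts about $M$.
\begin{itemize}
\item An element that commutes with two non-commuting elements is the identity. Indeed, a non-identity element of $M$ has a unique fixed point in $\R$, and the affine maps fixing that point commute with each other.
\item $M$ is generated by the compact set of maps with slope at least $1/2$, because every element has $m$th roots in $M$ with the same fixed point.
\end{itemize}

Let $(\alpha_s)$ be a flow on $\cC_d$, and fix $i$. By the second fact and~\ref{fact}, there is a finite $n\ge i$ such that $\alpha_s(M_i)$ involves only the first $n$ coordinates, for all $s\le1$. For each $j\le n$, choose non-commuting $y_j,z_j\in M_j$. For all small $s$ and all $j\le n$, the $j$th coordinates of $\alpha_s(y_j)$ and $\alpha_s(z_j)$ still fail to commute. If $j\ne i$, both of these elements commute with $\alpha_s(M_i)$. By the first fact, $\alpha_s(M_i)$ is then trivial in coordinate $j$. So $\alpha_s(M_i)\subseteq M_i$ for small $s$, and by the semigroup law for all $s$.

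Now suppose that $\cP$ acts on $\cC_d$, and let $u$ be a binary face as in \ref{P2}. Each $M_i$ is closed, so $u\cdot M_i\subseteq M_i$ for all $i$. Choose $y,z\in M_i$ with disjoint images. Then $u\cdot y$ and $u\cdot z$ lie in $M_i$ and have disjoint images, so they do not commute. An element commuting with all of $u\cdot\cC_d(1)$ is therefore trivial in every coordinate, and is not a binary face. This contradicts Corollary~\ref{cor:room}.
\end{proof}

\begin{counter}[Relabelling Coordinates]
Some hypothesis on $\cP$ is needed. The discrete operad of injections $\{1,\dots,k\}\times\mathbb N\to\mathbb N$ acts on $\cC_\infty$, by placing $k$ cubes in disjoint sets of coordinates. It has only constant flows.
\end{counter}

\subsection{Linear Isometries}

We will show that flows on $\cL$ consist of conjugations. The use of intertwiners is borrowed from Arveson's theory of semigroups of endomorphisms \cite{Arveson}. The use of vectors with finite support is borrowed from Olshanski's theory of tame representations \cite{Olshanski}. No results from either theory are required.

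Let $O=\bigcup_nO(n)$, and let $H_k\subseteq\cL(1)$ consist of the isometries that fix $\R^k$ pointwise. The subgroup $H_k\cap O$ is dense in $H_k$.

An \textbf{intertwiner} for an endomorphism $\alpha$ of $\cL$ is an $\iota\in\cL(1)$ with $\iota a=\alpha(a)\iota$ for all $a\in\cL(1)$. If $\iota$ and $\iota'$ are intertwiners for $\alpha$ and $\alpha'$, then $\iota\iota'$ is one for $\alpha\alpha'$.

\begin{lemma}\label{lem:unique}
Two intertwiners for $\alpha$ whose images share a non-zero vector are equal up to sign.
\end{lemma}

\begin{proof}
Let $\iota v=\iota'v'$ for unit vectors $v,v'$. Then $\iota(av)=\iota'(av')$ for all $a\in\cL(1)$. So every isometry fixing $v$ also fixes $v'$, which forces $v'=\pm v$. The vectors $av$ span $U$, and hence $\iota'=\pm\iota$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $(\alpha_s)$ be a flow on $\cL$, and let $V\ne0$. There are $k$ and $\delta>0$ such that, for each $s\le\delta$, some intertwiner $\iota$ for $\alpha_s$ satisfies $V\subseteq\iota(\R^k)$.
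\end{lemma}

\begin{proof}
\emph{Step 1: there are $k$ and $\delta$ such that $\alpha_s(H_k)$ fixes $V$ pointwise for all $s\le\delta$.}

It suffices to treat a single vector $w$. Suppose the claim fails. By density, for each $m$ there are $s_m\le1/m$ and a compact group $\Gamma_m=H_m\cap O(n_m)$ such that $\alpha_{s_m}(\Gamma_m)$ does not fix $w$. The union $\Omega$ of the $\Gamma_m$ is compact, because $\Gamma_m$ agrees with $\id$ on the first $m$ basis vectors. So the vectors $\alpha_s(g)w$, for $s\le1$ and $g\in\Omega$, lie in a single $W$.

Subtract from $w$ its average under $\alpha_{s_m}(\Gamma_m)$, and normalize. The result is a unit vector $z_m\in W$ whose average is zero. So there is a $g_m\in\Gamma_m$ with
\[ \langle\alpha_{s_m}(g_m)z_m,z_m\rangle\le0. \]
But $\alpha_{s_m}(g_m)\to\id$, and the convergence is uniform on the unit sphere of $W$. The left side therefore tends to $1$, a contradiction.

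From now on take $k\ge1$ as in Step 1, and put $\Gamma=O(2k)$.

\emph{Step 2: for small $s$, the representation $Z_s=\operatorname{span}\alpha_s(\Gamma)V$ of $\Gamma$ is a sum of trivial representations and at most one copy of the standard representation $\R^{2k}$.}

The spaces $Z_s$, for $s\le1$, lie in a single finite-dimensional space. Suppose the claim fails along a sequence $s_m\to0$. Passing to a subsequence, the $Z_{s_m}$ have the same dimension and have orthonormal bases converging to a basis of a subspace $Z$. As $\alpha_{s_m}(g)\to g$ uniformly for $g\in\Gamma$, the space $Z$ is invariant under the usual action of $\Gamma$ on $U$. Moreover, the characters of the $Z_{s_m}$ converge uniformly to that of $Z$.

The squared $L^2$ distance between two characters is an integer, so $Z_{s_m}\cong Z$ for large $m$. But $Z$ is a subrepresentation of $U$, which is the sum of $\R^{2k}$ and a trivial representation. This is a contradiction.

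Shrink $\delta$ accordingly, fix $s\le\delta$, and write $\alpha=\alpha_s$.

\emph{Step 3: there is a $\Gamma$-equivariant isometry $\iota_0:\R^{2k}\to Z_s$ with $V\subseteq\iota_0(\R^k)$.}

Let $\iota_0$ be an equivariant isometry onto the standard summand of $Z_s$, or the zero map if there is none. For $w\in V$, write $w=\iota_0(v)+w_0$ with $w_0$ fixed by $\alpha(\Gamma)$. Since $w$ is fixed by $\alpha(\Gamma\cap H_k)$, we can take $v\in\R^k$. Let $r\in\Gamma$ be $-\id$ on $\R^k$ and the identity on its complement. Then
\[ w_0=\tfrac12(w+\alpha(r)w). \]
As $r$ commutes with $H_k$, the vector $w_0$ is also fixed by $\alpha(H_k)$.

Every $a\in\cL(1)$ factors as $hgh'$ with $h,h'\in H_k$ and $g\in\Gamma$. To see this, choose $h\in H_k\cap O$ with $h^{-1}(a\R^k)\subseteq\R^{2k}$, and choose $g\in\Gamma$ agreeing with $h^{-1}a$ on $\R^k$. So $w_0$ is fixed by $\alpha(a)$ for every $a$. If $(a,a')\in\cL(2)$, then $\alpha(a)$ and $\alpha(a')$ have orthogonal images, and both images contain $w_0$. Hence $w_0=0$. Since $V\ne0$, the standard summand is present, and the claim follows.

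\emph{Step 4: $\iota_0$ extends to an intertwiner.}

Choose a unit vector $w=\iota_0(v)$ in $V$, with $v\in\R^k$. Given $a,b\in\cL(1)$, choose $c\in O$ that maps $a\R^k+b\R^k$ into $\R^{2k}$. Then $ca=gh$ and $cb=g'h'$ for some $g,g'\in\Gamma$ and $h,h'\in H_k$. We compute:
\begin{align*}
\langle\alpha(a)w,\alpha(b)w\rangle&=\langle\alpha(ca)w,\alpha(cb)w\rangle&&\reason{$\alpha(c)$ is an isometry}\\
&=\langle\alpha(g)w,\alpha(g')w\rangle&&\reason{Step 1}\\
&=\langle gv,g'v\rangle&&\reason{Step 3}\\
&=\langle av,bv\rangle.&&\reason{$H_k$ fixes $v$}
\end{align*}
The vectors $av$ span $U$, so the rule $\iota(av)=\alpha(a)w$ defines a linear isometry of $U$. It is an intertwiner by construction. It agrees with $\iota_0$ on $\Gamma v$, and hence on $\R^{2k}$.
\end{proof}

\begin{lemma}\label{lem:inner}
For every flow on $\cL$ and every $s$, there is a bijective isometry $\iota$ with $\alpha_s(a)=\iota a\iota^{-1}$ for all $a\in\cL(1)$.
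\end{lemma}

\begin{proof}
Fix $V$ containing $e_1$, and take $k$ and $\delta$ from Lemma~\ref{lem:local}. For $s\le\delta$, let $\iota_s$ be an intertwiner for $\alpha_s$ with $V\subseteq\iota_s(\R^k)$. By Lemma~\ref{lem:unique} it is unique up to sign, and $\iota_0=\pm\id$.

The span of the subspaces $\iota_s^{-1}V$, for $s\le\varepsilon$, lies in $\R^k$ and shrinks as $\varepsilon$ decreases. So it is a fixed space $W\supseteq V$ for all $0<\varepsilon\le2\varepsilon_0$, where $2\varepsilon_0\le\delta$. Apply Lemmas~\ref{lem:local} and~\ref{lem:unique} to $W$. After shrinking $\varepsilon_0$, they give $W\subseteq\iota_s(U)$ for all $s\le\varepsilon_0$.

Let $s,s'\le\varepsilon_0$. Since $\iota_{s'}^{-1}V\subseteq W\subseteq\iota_s(U)$, the image of the intertwiner $\iota_{s'}\iota_s$ contains $V$. So $\iota_{s'}\iota_s=\pm\iota_{s+s'}$, and
\[ \iota_s^{-1}(\iota_{s'}^{-1}V)=\iota_{s+s'}^{-1}V\subseteq W. \]
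Letting $s'$ vary gives $\iota_s^{-1}W\subseteq W$. By comparing dimensions, $\iota_sW=W$.

For arbitrary $s$, choose $m$ with $s/m\le\varepsilon_0$. Then $(\iota_{s/m})^m$ is an intertwiner for $\alpha_s$ whose image contains $V$. As $V$ varies, these intertwiners all have $e_1$ in their image, so they agree up to sign. Their common image is all of $U$.
\end{proof}

\begin{theorem}[No-Go Theorem: Linear Isometries]\label{thm:isom}
An operad satisfying \ref{P2} does not act on $\cL$.
\end{theorem}

\begin{proof}
Suppose that $\cP$ acts on $\cL$, and let $r$ be the reflection that negates $e_1$. If $u\in\cP(1)$ lies on a flow, then the linear map $\id-u\cdot r$ has rank one, by Lemma~\ref{lem:inner}. Having rank at most one is a closed condition, given by the vanishing of $2\times2$ minors. So it holds for a binary face $u$ as in \ref{P2}. There are two cases.
\begin{itemize}
\item The rank is one. By Corollary~\ref{cor:room}, two isometries with orthogonal images commute with $u\cdot r$. Both map the line $(\id-u\cdot r)(U)$ onto itself, which contradicts orthogonality.
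\item The rank is zero, so $u\cdot r=\id$. The conjugates of $r$ in $O$ generate $O$, which is dense in $\cL(1)$. So $u\cdot a=\id$ for every $a\in\cL(1)$. This is impossible, because the action of $u$ preserves pairs with orthogonal images.\qedhere
\end{itemize}
\end{proof}

\section{Case Study: The Classical Operads}\label{sec:case}

\begin{theorem}[Classification]\label{thm:table}
Let $\cP$ and $\cQ$ be classical operads. There is a pairing of $\cP$ on $\cQ$ if and only if $\cP=\cL$ and $\cQ=\cK_\infty$. In particular, no classical operad acts on itself.
\end{theorem}

\begin{proof}
The positive case is Steiner's theorem, recalled in Example~\ref{ex:canonical}. Theorem~\ref{thm:unary} excludes $\cP=\cE$ and $\cQ=\cE$. Theorem~\ref{thm:finite} excludes $\cQ=\cK_d$ for finite $d$, and Theorem~\ref{thm:discs} excludes $\cQ=\cD_d$.

By Example~\ref{ex:flows}, every classical operad other than $\cE$ satisfies \ref{P2}. So Theorems~\ref{thm:cubes} and~\ref{thm:isom} exclude $\cQ=\cC_d$ and $\cQ=\cL$. This leaves $\cQ=\cK_\infty$. Every classical operad other than $\cE$ and $\cL$ satisfies \ref{P1}, so Theorem~\ref{thm:steiner} completes the proof.
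\end{proof}

Table~\ref{tab} displays the result for the five classical $E_\infty$ operads. All five are weakly equivalent, so none of its negative entries can be detected by a homotopy invariant of operads.

\begin{table}[h]
\centering
\caption{Existence of a pairing of the row operad on the column operad (Y/N), with the theorem that decides each case.}\label{tab}
\medskip
\begin{tabular}{llllll}
\hline\hline
 & $\cK_\infty$ & $\cL$ & $\cC_\infty$ & $\cD_\infty$ & $\cE$\\ \hline
$\cK_\infty$ & N (\ref{thm:steiner}) & N (\ref{thm:isom}) & N (\ref{thm:cubes}) & N (\ref{thm:discs}) & N (\ref{thm:unary})\\
$\cL$ & \textbf{Y} \cite{Steiner} & N (\ref{thm:isom}) & N (\ref{thm:cubes}) & N (\ref{thm:discs}) & N (\ref{thm:unary})\\
$\cC_\infty$ & N (\ref{thm:steiner}) & N (\ref{thm:isom}) & N (\ref{thm:cubes}) & N (\ref{thm:discs}) & N (\ref{thm:unary})\\
$\cD_\infty$ & N (\ref{thm:steiner}) & N (\ref{thm:isom}) & N (\ref{thm:cubes}) & N (\ref{thm:discs}) & N (\ref{thm:unary})\\
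$\cE$ & N (\ref{thm:unary}) & N (\ref{thm:unary}) & N (\ref{thm:unary}) & N (\ref{thm:unary}) & N (\ref{thm:unary})\\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusion and Future Work}

The Steiner operad has no self-pairing, and the canonical pair is the only pair of classical operads with a pairing. The proofs for $\cK$, $\cC_d$ and $\cL$ share two ingredients:
\begin{itemize}
\item Substituting units shows that binary faces must act by endomorphisms that leave room for a commuting binary operation.
\item Compact families in these operads are confined to finitely many dimensions, which prevents a flow of endomorphisms from creating that room.
\end{itemize}

Our theorems concern pairings in May's sense. We have not shown that every distributive law between the associated monads comes from a pairing, so other laws are not excluded. We have also not classified the pairings of $\cL$ on $\cK$. Lemma~\ref{lem:transl} applies to every endomorphism of $\cK$, and gives a starting point for that problem.

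\begin{thebibliography}{99}
\bibitem{Arveson} W. Arveson. \emph{Continuous analogues of Fock space}. Mem. Amer. Math. Soc. 80, no. 409, 1989.
\bibitem{BE} M. G. Barratt and P. J. Eccles. $\Gamma^+$-structures I. \emph{Topology} 13, 1974.
\bibitem{Beck} J. Beck. Distributive laws. In \emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Math. 80, 119--140. Springer, 1969.
\bibitem{BH} A. J. Blumberg and M. A. Hill. Bi-incomplete Tambara functors. arXiv:2104.10521, 2021.
\bibitem{BV} J. M. Boardman and R. M. Vogt. \emph{Homotopy Invariant Algebraic Structures on Topological Spaces}. Lecture Notes in Math. 347. Springer, 1973.
\bibitem{CCM} D. Chan, M. Cho, D. Mehrle, P. S. Ocal, A. M. Osorno, B. Szczesny and P. Verdugo. Realizing compatible pairs of transfer systems by combinatorial $N_\infty$-operads. arXiv:2510.26047, 2025.
\bibitem{EH} B. Eckmann and P. J. Hilton. Group-like structures in general categories I. \emph{Math. Ann.} 145, 1962.
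\bibitem{FV} Z. Fiedorowicz and R. M. Vogt. An additivity theorem for the interchange of $E_n$ structures. arXiv:1102.1311, 2011.
\bibitem{May72} J. P. May. \emph{The Geometry of Iterated Loop Spaces}. Lecture Notes in Math. 271. Springer, 1972.
\bibitem{May77} J. P. May, with contributions by F. Quinn, N. Ray and J. Tornehave. \emph{$E_\infty$ Ring Spaces and $E_\infty$ Ring Spectra}. Lecture Notes in Math. 577. Springer, 1977.
\bibitem{May82} J. P. May. Multiplicative infinite loop space theory. \emph{J. Pure Appl. Algebra} 26, 1982.
\bibitem{May09a} J. P. May. What precisely are $E_\infty$ ring spaces and $E_\infty$ ring spectra? \emph{Geom. Topol. Monogr.} 16, 2009.
\bibitem{May09b} J. P. May. The construction of $E_\infty$ ring spaces from bipermutative categories. \emph{Geom. Topol. Monogr.} 16, 2009.
\bibitem{Olshanski} G. I. Olshanski. Unitary representations of infinite-dimensional pairs $(G,K)$ and the formalism of R. Howe. In \emph{Representation of Lie Groups and Related Topics}. Gordon and Breach, 1990.
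\bibitem{Steiner} R. Steiner. A canonical operad pair. \emph{Math. Proc. Cambridge Philos. Soc.} 86, 443--449, 1979.
\bibitem{ZM18} M. Zwart and D. Marsden. Don't try this at home: no-go theorems for distributive laws. arXiv preprint, November 2018.
\bibitem{ZM22} M. Zwart and D. Marsden. No-go theorems for distributive laws. \emph{Log. Methods Comput. Sci.} 18(1), 13:1--13:61, 2022.
\end{thebibliography}

\end{document}
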